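\documentclass[fontsize=10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\vh}{\widehat v}
\newcommand{\fa}{f^\alpha}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\suma}{\sum_{\alpha=1}^N}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\inte}{\mathrm{int}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\begin{document}
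\title{Optimal Control of a Hot Plasma without Pointwise State Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a collisionless plasma in a bounded container, governed by the relativistic Vlasov-Maxwell system and controlled by external currents. Weber proved that a convex measure of the wall load can be minimized among those weak solutions which obey an imposed maximum principle and an energy bound. Assuming Gauss's laws at the initial time, we show that every weak solution with bounded densities and finite energy is renormalized up to the wall, although the fields are merely square integrable. Hence the maximum principle holds automatically, the densities and their traces are strongly compact, and minimizers exist for nonconvex objective functions as well. We also obtain strong convergence of the densities in a penalization scheme, and we exhibit data for which the formal limit of Weber's optimality system has no solution in his space of adjoint states.
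\end{abstract}

\section{Introduction}
A plasma in which collisions play no role is described by the phase space densities of its particles together with an electromagnetic field. Following Weber \cite{Web19,Web21a}, we enclose $N$ particle species in a bounded domain $\Omega\subset\R^3$ and act on them through a current $u$ that flows in a bounded open set $\Gamma\subset\R^3$. This leads to the relativistic Vlasov-Maxwell system
\begin{equation}\tag{VM}\label{VM}
\begin{aligned}
\partial_t\fa+\vh_\alpha\cdot\partial_x\fa+e_\alpha(E+\vh_\alpha\times H)\cdot\partial_v\fa&=0&&\text{on }[0,T]\times\Omega\times\R^3,\\
\fa_-&=a^\alpha K\fa_+&&\text{on }\gamma_T^-,\\
\varepsilon\partial_tE-\curl_xH&=-4\pi(j^\inte+u)&&\text{on }[0,T]\times\R^3,\\
\mu\partial_tH+\curl_xE&=0&&\text{on }[0,T]\times\R^3,\\
(\fa,E,H)(0)&=(\mathring f^\alpha,\mathring E,\mathring H).
\end{aligned}
\end{equation}
Species $\alpha$ has charge $e_\alpha$, rest mass $m_\alpha\ge1$, and density $\fa(t,x,v)$. We write
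\[
v_\alpha^0=\sqrt{m_\alpha^2+|v|^2},\qquad\vh_\alpha=\frac v{v_\alpha^0},\qquad(\rho^\inte,j^\inte)=\suma e_\alpha\int_{\R^3}(1,\vh_\alpha)\fa\,dv.
\]
With $n$ the outer unit normal of $\partial\Omega$, the traces $\fa_\pm$ live on $\gamma_T^\pm$, where
\[
\gamma_t^\pm=[0,t]\times\{(x,v)\in\partial\Omega\times\R^3\mid\pm v\cdot n(x)>0\},\qquad d\gamma_\alpha=|\vh_\alpha\cdot n|\,dv\,dS_x\,dt.
\]
The operator $K$ is composition with the reflection $v\mapsto v-2(v\cdot n)n$, and $a^\alpha$ is the fraction of particles which the wall returns. The matrices $\varepsilon(x)$, $\mu(x)$ equal the identity in $\Omega$ and are only measurable outside.

The control problem of \cite{Web19} is to minimize
\begin{equation}\label{eq:Jq}
\frac1q\suma w_\alpha\|\fa_+\|^q_{L^q(\gamma_T^+,d\gamma_\alpha)}+\frac1r\|u\|_{\mathcal U}^r,\qquad\mathcal U=W^{1,r}(]0,T[\times\Gamma;\R^3),
\end{equation}
with $w_\alpha>0$, $2<q<\infty$, $\frac43<r<\infty$, over the weak solutions of \eqref{VM} that satisfy an energy constraint and
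\begin{equation}\label{eq:box}
0\le\fa\le\|\mathring f^\alpha\|_\infty\quad\text{a.e.},\qquad\alpha=1,\dots,N.
\end{equation}
Weber proves that a minimizer exists \cite[Theorem 4.4]{Web19}. He also derives optimality conditions for a penalized problem, whose minimizers approach a minimizer of the original one with weakly converging densities \cite[Theorems 6.11, 6.13]{Web19}. He leaves open whether the inequality constraints hold automatically, and whether the optimality conditions persist in the limit.

We add two hypotheses to his: an integrability condition on $\dv\mathring E$ and $\dv\mathring H$ in $\Omega$, which follows from Gauss's laws, and a Lipschitz condition on the part of $\partial\Gamma$ inside $\Omega$, if there is any. We then prove the following.
\begin{itemize}[leftmargin=*]
\item Every weak solution with bounded densities and finite energy is renormalized up to the boundary. In particular, \eqref{eq:box} is redundant (Theorem \ref{thm:renorm}).
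\item Under an energy bound, the densities are strongly compact, uniformly in time, and so are their traces (Theorem \ref{thm:compact}). Minimizers therefore exist without \eqref{eq:box}, and the first term of \eqref{eq:Jq} may be replaced by any nonnegative functional that is \emph{strongly} lower semicontinuous in $\fa$ and $\fa_+$ (Theorem \ref{thm:min}).
\item A modified penalization makes the densities converge strongly (Theorem \ref{thm:limit}).
\item For an explicit class of data, the limiting optimality system has no solution in the space of adjoint states of \cite{Web19}, and the approximate multipliers blow up (Theorem \ref{thm:nomult}).
\end{itemize}
We do not show that the energy constraint is redundant. It is either kept or replaced by an energy term in the objective function.

Section \ref{sec:weak} fixes the solution concept, and Section \ref{sec:problem} the control problems. Renormalization is proved in Section \ref{sec:renorm}. Section \ref{sec:min} deals with compactness and minimizers, and Section \ref{sec:oc} with optimality conditions. Section \ref{sec:final} lists what remains open.

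The main obstacle is that the Lorentz force lies only in $L^2$, one derivative short of what the transport theory of DiPerna and Lions \cite{DL89b} and Ambrosio \cite{Amb04} requires. For bounded momenta, we write the force as $F_0+(\partial_t+\vh\cdot\partial_x)G$, where $F_0$ and $G$ both have one derivative. We then compare two characteristics $(X,V)$, $(Y,W)$ by means of
\[
V-W-\big(G(t,X,V)-G(t,Y,V)\big).
\]
The rough part of the force drops out of the derivative of this quantity. What it leaves behind are products of two $L^2$-functions, which are integrable along almost all characteristics. Near the wall our bound on $\partial_xF_0$ loses one power of the distance, and this loss is absorbed because the equation of motion is of second order.

Weak solutions of Vlasov-Maxwell systems are due to DiPerna and Lions \cite{DL89a}, to Guo \cite{Guo93} in bounded domains, and to Weber \cite{Web21a} for \eqref{VM}. Rein \cite{Rei04} proved conservation of charge. Bardos, Besse, and Nguyen \cite{BBN20} obtained renormalization in the whole space under additional fractional Sobolev regularity of both the density and the fields; see \cite{NT19} for the endpoint case. They name bounded domains as an open issue. For the relativistic system, Corollary \ref{cor:whole} removes these regularity assumptions. The work closest to our method is that of Jabin and Masmoudi \cite{JM15}, who constructed a unique flow for particles in a given finite energy solution of the vacuum Maxwell equations. Here the field has sources and there is a wall. For the Vlasov-Poisson system see \cite{ACF17}, and for traces in the presence of Sobolev forces see \cite{Mis00}. A recent preprint \cite{Ope26} gives global classical solutions for one species and smooth data in the whole space, a setting which does not include \eqref{VM}. Optimal control in situations with unique solutions is treated in \cite{Kno18,KW20,Web21b}.

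Several of our tools are borrowed. The gain from particles being slower than light goes back to Glassey and Strauss \cite{GS86}, and in Fourier variables to Bouchut, Golse, and Pallard \cite{BGP04}. Comparing trajectories through maximal functions is the technique of Crippa and De Lellis \cite{CDL08}; see also \cite{CC21}. The passage from disjoint trajectories to renormalization is in the spirit of \cite{Amb04,BB20}, and deducing strong convergence from conserved norms is an argument of \cite{DL89b}.

\section{Weak formulation and preliminary results}\label{sec:weak}
Let $Q=\,]0,T[\times\Omega$, let $B_R\subset\R^3$ be the open ball of radius $R$ about $0$, and let $\lambda$ be Lebesgue measure in $(t,x,v)\in\R^7$. We put
\[
U=(E,H),\qquad F^\alpha=e_\alpha(E+\vh_\alpha\times H),\qquad b^\alpha=(1,\vh_\alpha,F^\alpha),\qquad\nabla=(\partial_t,\partial_x,\partial_v).
\]
The vector field $b^\alpha$ is divergence free. The reflection preserves $|v|$ and $d\gamma_\alpha$, and we write $\tilde a^\alpha=Ka^\alpha$, a function on $\gamma_T^+$. A \emph{Lipschitz graph} is a set $\{x_3=\varphi(x_1,x_2)\}$, in some Cartesian coordinates, with $\varphi\colon\R^2\to\R$ Lipschitz.

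\begin{condition}\label{cond}
Our standing assumptions are:
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $0\le\mathring f^\alpha\in L^\infty(\Omega\times\R^3)$, $v_\alpha^0\mathring f^\alpha\in L^1(\Omega\times\R^3)$, $\mathring f^\alpha\not\equiv0$, and $\mathring E,\mathring H\in L^2(\R^3;\R^3)$;
\item $0\le a^\alpha\in L^\infty(\gamma_T^-)$ with $\|a^\alpha\|_\infty<1$, and $\partial\Omega\in C^{1,\kappa}$ for some $\kappa>0$;
\item $\varepsilon,\mu$ are measurable and symmetric, $0<\sigma\le\varepsilon,\mu\le\sigma'$, and $\varepsilon=\mu=1$ on $\Omega$;
\item as distributions on $\Omega$, $\dv\mathring E$ and $\dv\mathring H$ belong to $L^z(\Omega)$ for some $z>1$;
\item $\partial\Gamma\cap\Omega\subset\Sigma$, where $\Sigma$ is a finite, possibly empty, union of Lipschitz graphs.
\end{enumerate}
\end{condition}
Items (a)--(c) are those of \cite{Web19}. Item (d) holds with $z=\frac43$ if $\dv\mathring E=4\pi\mathring\rho^\inte$ and $\dv\mathring H=0$ in $\Omega$, by \eqref{eq:43} below. Item (f) holds if $\Gamma\cap\Omega=\emptyset$, or if $\Gamma$ is a finite union of Lipschitz domains. We set $\Omega'=\Omega\setminus\Sigma$ and $Q'=\,]0,T[\times\Omega'$.

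A current $u\in L^2(]0,T[\times\Gamma;\R^3)$, extended by zero, is called \emph{admissible} if its divergence on $]0,T[\times(\Gamma\cap\Omega)$ lies in $L^z$ for some $z>1$. Every $u\in W^{1,r}\cap L^2$ with $r>1$ is admissible, and so is every $u\in L^2$ if $\Gamma\cap\Omega=\emptyset$.

Let $\Psi_T$ consist of the smooth functions on $\overline Q\times\R^3$ whose support is compact and meets none of the sets $\{t=T\}$, $\{0\}\times\partial\Omega\times\R^3$, and $\{x\in\partial\Omega,\ v\cdot n=0\}$. Let $\Theta_T=C_c^\infty([0,T[\times\R^3;\R^3)$.

\begin{definition}
For $y=((\fa,\fa_+)_\alpha,E,H)$ put
\[
\mathcal E(y)=\suma\int_{Q\times\R^3}v_\alpha^0|\fa|\,d\lambda+\frac\sigma{8\pi}\|U\|^2_{L^2([0,T]\times\R^3)}.
\]
We write $(y,u)\in\mathcal S$ if $u$ is admissible, $\fa\in L^\infty(Q\times\R^3)$, $\fa_+\in L^1_\loc(\gamma_T^+,d\gamma_\alpha)$, $\mathcal E(y)<\infty$, and for all $\alpha$, $\psi^\alpha\in\Psi_T$, and $\vartheta^e,\vartheta^h\in\Theta_T$,
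\begin{align}
0&=-\int_{Q\times\R^3}\fa b^\alpha\cdot\nabla\psi^\alpha\,d\lambda+\int_{\gamma_T^+}\fa_+\psi^\alpha\,d\gamma_\alpha-\int_{\gamma_T^-}a^\alpha(K\fa_+)\psi^\alpha\,d\gamma_\alpha\nonumber\\
&\qquad-\int_{\Omega\times\R^3}\mathring f^\alpha\psi^\alpha(0)\,dv\,dx,\label{eq:wV}\\
0&=\int_0^T\!\!\int_{\R^3}\big(\varepsilon E\cdot\partial_t\vartheta^e-H\cdot\curl_x\vartheta^e-4\pi(j^\inte+u)\cdot\vartheta^e\big)\,dx\,dt+\int_{\R^3}\varepsilon\mathring E\cdot\vartheta^e(0)\,dx,\label{eq:wE}\\
0&=\int_0^T\!\!\int_{\R^3}\big(\mu H\cdot\partial_t\vartheta^h+E\cdot\curl_x\vartheta^h\big)\,dx\,dt+\int_{\R^3}\mu\mathring H\cdot\vartheta^h(0)\,dx.\label{eq:wH}
\end{align}
\end{definition}
These are the weak equations of \cite[Definition 2.1]{Web19}. We prescribe neither a sign nor a particular bound for $\fa$. The next result is due to Weber \cite{Web21a}; see \cite[Proposition 2.3, Remark 3.1]{Web19} for this form.

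\begin{proposition}\label{prop:ex}
For each admissible $u$ there is $y$ with $(y,u)\in\mathcal S$ and
\begin{equation}\label{eq:energy}
\mathcal E(y)\le\mathcal I(u)\coloneqq2T\suma\|v_\alpha^0\mathring f^\alpha\|_{L^1}+\frac{T\sigma'}{4\pi}\|(\mathring E,\mathring H)\|_{L^2}^2+\frac{2\pi T^2}\sigma\|u\|_{L^2}^2.
\end{equation}
\end{proposition}

Fix a smooth nonincreasing $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty[$, and let $\chi_R(v)=\chi(|v|/R)$. We collect the four Maxwell operators in
\[
\mathcal AU=(\partial_tE-\curl_xH,\ \partial_tH+\curl_xE,\ \dv_xE,\ \dv_xH).
\]

\begin{lemma}\label{lem:sources}
If $(y,u)\in\mathcal S$, then
\begin{equation}\label{eq:cutoff}
\lim_{R\to\infty}\int_{Q\times\R^3}|\fa|\,|F^\alpha|\,|\partial_v\chi_R|\,d\lambda=0,
\end{equation}
and, as a distribution on $Q'$, $\mathcal AU$ belongs to $L^z(Q')$ for some $z\in\,]1,2]$.
\end{lemma}
\begin{proof}
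We have
\[
\Big(\frac1R\int_{R<|v|<2R}|\fa|\,dv\Big)^2\le C\|\fa\|_\infty\int_{|v|>R}v_\alpha^0|\fa|\,dv.
\]
The right-hand side tends to $0$ in $L^1(Q)$, so \eqref{eq:cutoff} follows from the Cauchy-Schwarz inequality. Splitting the $v$-integral at the radius $(\int v_\alpha^0|\fa|\,dv)^{1/4}$ gives the usual bound
\begin{equation}\label{eq:43}
\int|\fa|\,dv\le C(1+\|\fa\|_\infty)\Big(\int v_\alpha^0|\fa|\,dv\Big)^{3/4}.
\end{equation}
Hence $\rho^\inte,j^\inte\in L^{4/3}(Q)$, which settles the first two entries of $\mathcal AU$. Likewise $\mathring\rho^\inte\in L^{4/3}(\Omega)$.

Given $\phi\in C_c^\infty(Q')$, let $\varphi(t,x)=-\int_t^T\phi(t',x)\,dt'$. Insert $\psi^\alpha=e_\alpha\varphi\chi_R$ in \eqref{eq:wV}, sum over $\alpha$, and let $R\to\infty$ using \eqref{eq:cutoff}. Combining the result with \eqref{eq:wE} and \eqref{eq:wH} for $\vartheta^e=\vartheta^h=\partial_x\varphi$, we find on $Q'$
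\[
\dv_xE=\dv\mathring E+4\pi(\rho^\inte-\mathring\rho^\inte)-4\pi\int_0^t\dv_xu\,dt',\qquad\dv_xH=\dv\mathring H.
\]
Since $\Omega'$ does not meet $\partial\Gamma$, admissibility and Condition \ref{cond}(d) finish the proof.
\end{proof}

\section{The minimizing problems}\label{sec:problem}
The damage to a wall need not be a convex function of the incoming density. It may saturate, or set in only above a threshold. Such costs are in general not weakly lower semicontinuous, so we work with a stronger convergence. For states of elements of $\mathcal S$, we write $y_k\to y$ if for all $\alpha$ and all $1\le z<\infty$
\begin{equation}\label{eq:conv}
\begin{gathered}
\fa_k\to\fa\ \text{in }C([0,T];L^z(\Omega\times\R^3)),\qquad\fa_{k,+}\to\fa_+\ \text{in }L^z(\gamma_T^+,d\gamma_\alpha),\\
U_k\wto U\ \text{in }L^2([0,T]\times\R^3).
\end{gathered}
\end{equation}
Theorem \ref{thm:renorm} will show that the states belong to these spaces.

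Let $\Phi$ be any $[0,\infty]$-valued function of the state which is sequentially lower semicontinuous for \eqref{eq:conv}. Let $\mathcal U$ be a reflexive Banach space of admissible currents, continuously embedded in $L^2(]0,T[\times\Gamma;\R^3)$, and let $1<r<\infty$. With $\mathcal J(y,u)=\Phi(y)+\frac1r\|u\|_{\mathcal U}^r$ we consider
\begin{equation}\tag{P}\label{P}
\min\ \mathcal J(y,u)\qquad\text{s.t.}\quad(y,u)\in\mathcal S,\quad u\in\mathcal U,\quad\mathcal E(y)\le\mathcal I(u),
\end{equation}
and, for a weight $w_0>0$, the problem without inequality constraints
\begin{equation}\tag{P$'$}\label{Pp}
\min\ \mathcal J(y,u)+w_0\mathcal E(y)\qquad\text{s.t.}\quad(y,u)\in\mathcal S,\quad u\in\mathcal U.
\end{equation}

\begin{remark}
Here are some possible choices.
\begin{itemize}[leftmargin=*]
\item For the objective function \eqref{eq:Jq}, problem \eqref{P} is Weber's problem with \eqref{eq:box} deleted.
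\item By Fatou's lemma, we may take
\[
\Phi(y)=\suma\Big(\int_{\gamma_T^+}A_\alpha(t,x,v,\fa_+)\,d\gamma_\alpha+\int_{\Omega\times\R^3}A'_\alpha(x,v,\fa(T))\,dv\,dx\Big)
\]
with any Borel functions $A_\alpha,A'_\alpha\ge0$ that are lower semicontinuous in the last variable. An example is the measure of the set where $\fa_+$ exceeds a given threshold.
\item If the coils lie outside the container, $\mathcal U=L^2(]0,T[\times\Gamma;\R^3)$ is allowed.
\end{itemize}
\end{remark}

\section{Renormalization}\label{sec:renorm}
We fix a species and omit the index $\alpha$. In Sections \ref{sec:char} and \ref{sec:super}, the field is not required to be generated by the plasma. We only assume that $U\in L^2(Q;\R^6)$ and $\mathcal AU\in L^z(Q')$ for some $z\in\,]1,2]$. We fix a Borel representative of $U$, extended by zero, and a radius $R>0$. Constants may depend on $R$.

\subsection{Uniqueness of characteristics}\label{sec:char}
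Put
\[
\mathcal T=\partial_t+\vh\cdot\partial_x,\qquad d(t,x)=\dist((t,x),\R^4\setminus Q'),\qquad\mathcal H=H^3(B_R;\R^3)\subset C^1(\overline{B_R};\R^3).
\]
Functions of $(t,x,v)$ are regarded as $\mathcal H$-valued functions of $(t,x)$, and $|\cdot|$ also denotes the norm of $\mathcal H$. Note that $F=L(v)U$ with a smooth matrix $L$.

\begin{lemma}\label{lem:split}
There are $G\in H^1(\R^4;\mathcal H)$ and $F_0\in W^{1,z}_\loc(Q';\mathcal H)$ with $d\,|\partial_xF_0|\in L^z(Q')$ such that
\begin{equation}\label{eq:split}
F=F_0+\mathcal TG\quad\text{a.e. on }Q'.
\end{equation}
\end{lemma}
\begin{proof}
\textit{Step 1: Unit scale.} Let $\tilde U\in L^2(\R^4;\R^6)$ be supported in the unit ball, with $\mathcal A\tilde U\in L^z(\R^4)$. We claim that $L\tilde U=\tilde F+\mathcal T\tilde G$, where $\tilde F$ and $\tilde G$ are compactly supported in the ball of radius $2$ and
\begin{equation}\label{eq:unit}
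\|\tilde G\|_{H^1(\R^4;\mathcal H)}\le C\|\tilde U\|_{L^2},\qquad\|\tilde F\|_{W^{1,z}(\R^4;\mathcal H)}\le C\big(\|\tilde U\|_{L^2}+\|\mathcal A\tilde U\|_{L^z}\big).
\end{equation}
Let $\mathcal F$ be the Fourier transform in $(t,x)$, with dual variables $(\tau,\xi)$, and choose $\max_{|v|\le R}|\vh|<c_1<c_2<1$. Take an even $\phi_0\in C_c^\infty(\R^4)$ equal to $1$ on the unit ball. Take an even $\phi\in C^\infty(\R^4\setminus\{0\})$, homogeneous of degree $0$, with $\phi=0$ for $|\tau|\le c_1|\xi|$ and $\phi=1$ for $|\tau|\ge c_2|\xi|$. Put
\[
\phi_1=(1-\phi_0)\phi,\qquad\phi_2=(1-\phi_0)(1-\phi),\qquad\tilde U_j=\mathcal F^{-1}(\phi_j\mathcal F\tilde U).
\]
Then $\tilde U=\tilde U_0+\tilde U_1+\tilde U_2$, and $\|\tilde U_0\|_{W^{1,z}}\le C\|\tilde U\|_{L^z}\le C\|\tilde U\|_{L^2}$.

The identities
\begin{align*}
(\partial_t^2-\Delta_x)E&=\partial_t(\partial_tE-\curl H)+\curl(\partial_tH+\curl E)-\partial_x\dv E,\\
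(\partial_t^2-\Delta_x)H&=\partial_t(\partial_tH+\curl E)-\curl(\partial_tE-\curl H)-\partial_x\dv H
\end{align*}
show that $(|\xi|^2-\tau^2)\mathcal F\tilde U=P(\tau,\xi)\mathcal F\mathcal A\tilde U$, with a matrix $P$ linear in $(\tau,\xi)$. On the support of $\phi_2$ we have $|\xi|^2-\tau^2\ge c(1+\tau^2+|\xi|^2)$. Thus $\phi_2P/(|\xi|^2-\tau^2)$ is a symbol of order $-1$, and Mikhlin's theorem gives $\|\tilde U_2\|_{W^{1,z}}\le C\|\mathcal A\tilde U\|_{L^z}$.

On the support of $\phi_1$ we have $|\tau+\vh\cdot\xi|\ge c(1+|\tau|+|\xi|)$ for $|v|\le R$. There, $(\tau+\vh\cdot\xi)^{-1}$ and each of its $v$-derivatives are $O((1+|\tau|+|\xi|)^{-1})$. By Plancherel's theorem,
\[
G'=\mathcal F^{-1}\Big(\frac{\phi_1L(v)\mathcal F\tilde U}{i(\tau+\vh\cdot\xi)}\Big)\qquad\text{satisfies}\qquad\|G'\|_{H^1(\R^4;\mathcal H)}\le C\|\tilde U\|_{L^2},\quad\mathcal TG'=L\tilde U_1.
\]
Let $\tilde\chi(t,x)$ be a smooth cutoff, equal to $1$ on the unit ball and compactly supported in the ball of radius $2$. Since $z\le2$, the claim holds with
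\[
\tilde G=\tilde\chi G',\qquad\tilde F=\tilde\chi L(\tilde U_0+\tilde U_2)-(\mathcal T\tilde\chi)G'.
\]

\textit{Step 2: Summation.} Take a Whitney partition of unity $(\varphi_i)_{i\ge1}$ on $Q'$. That is, $\varphi_i$ is supported in a ball whose radius $\ell_i$ is a quarter of the value of $d$ at its center, $0\le\varphi_i\le1$, $|\partial_{t,x}\varphi_i|\le C/\ell_i$, and the concentric balls $O_i$ of radius $2\ell_i$ form a locally finite cover of $Q'$ with bounded overlap. On $O_i$ we have $d\le6\ell_i$.

Apply Step 1 to $\varphi_iU$, rescaled to the unit ball, and use $|\mathcal A(\varphi_iU)|\le|\mathcal AU|+C|U|/\ell_i$. We get $\varphi_iF=F_i+\mathcal TG_i$, with $F_i,G_i$ supported in $O_i$ and
\[
\|G_i\|_{H^1}\le C\|U\|_{L^2(O_i)},\qquad\ell_i\|\partial_xF_i\|_{L^z}\le C|O_i|^{\frac1z-\frac12}\|U\|_{L^2(O_i)}+C\ell_i\|\mathcal AU\|_{L^z(O_i)}.
\]
By bounded overlap, $G=\sum_iG_i$ converges in $H^1(\R^4;\mathcal H)$. Moreover,
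\[
\sum_i|O_i|^{1-\frac z2}\|U\|_{L^2(O_i)}^z\le\Big(\sum_i|O_i|\Big)^{1-\frac z2}\Big(\sum_i\|U\|^2_{L^2(O_i)}\Big)^{\frac z2}<\infty.
\]
Hence the locally finite sum $F_0=\sum_iF_i$ has the required properties.
\end{proof}

A \emph{characteristic} is an absolutely continuous map $(X,V)\colon[t_-,t_+]\to\overline\Omega\times\overline{B_R}$, $0\le t_-<t_+\le T$, with $\dot X=\widehat V$ and $\dot V=F(t,X,V)$ a.e. We call it \emph{transversal} if
\begin{equation}\label{eq:transv}
\liminf_{t\to t_0}\frac{d(t,X(t))}{|t-t_0|}>0\qquad\text{for every }t_0\in[t_-,t_+].
\end{equation}

\begin{proposition}\label{prop:unique}
There is an integrable Borel function $h\colon\overline Q\to[1,\infty]$ with the following property. If two transversal characteristics, along both of which $h$ is integrable in time, agree at one time, then they agree whenever both are defined.
\end{proposition}
\begin{proof}
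\textit{Step 1: Choice of $h$.} Fix Borel representatives of $F_0$, $G$, and their derivatives, and choose $G^k\in C_c^\infty(\R^4;\mathcal H)$ with $\|G^k-G\|_{H^1}\le2^{-k}$. Let $M$ be the Hardy-Littlewood maximal operator in $x$, and set
\begin{align*}
g&=1+|U|+|\partial_{t,x}G|+M|\partial_xG|+\sum_k\big(|G^k-G|+|\partial_{t,x}G^k-\partial_{t,x}G|\big),\\
h&=g^2+M(1_{Q'}d\,|\partial_xF_0|).
\end{align*}
Then $g\in L^2(Q)$, and $h\in L^1(Q)$ because $z>1$. We redefine $h=\infty$ on a Borel null set, so that $h(t,x)<\infty$ implies the following: $(t,x)\in Q'$; \eqref{eq:split} holds in $\mathcal H$ at $(t,x)$; the slices $G(t,\cdot)$ and $F_0(t,\cdot)$ lie in $W^{1,1}_\loc(\Omega';\mathcal H)$ with the chosen derivatives; and $x$ is a Lebesgue point of both slices.

We recall a standard inequality; see \cite{BH93,CDL08}. If $B$ is the ball of radius $3|x-x'|$ about $x$, and $x,x'$ are Lebesgue points of $w\in W^{1,1}(B)$, then
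\[
|w(x)-w(x')|\le C|x-x'|\big(M(1_B|\partial_xw|)(x)+M(1_B|\partial_xw|)(x')\big).
\]
It extends to $\mathcal H$-valued $w$ by taking scalar products with unit vectors. If $|x-x'|\le d(t,x)/6$, then $d(t,\cdot)\ge d(t,x)/2$ on $B$. For such points with $h(t,x)+h(t,x')<\infty$ we conclude that
\begin{equation}\label{eq:lip}
\begin{aligned}
|G(t,x)-G(t,x')|&\le C|x-x'|\,\big(g(t,x)+g(t,x')\big),\\
|F_0(t,x)-F_0(t,x')|&\le C\frac{|x-x'|}{d(t,x)}\big(h(t,x)+h(t,x')\big).
\end{aligned}
\end{equation}

\textit{Step 2: Chain rule.} Let $h$, and hence $g$, be integrable along a characteristic $(X,V)$. The series in the definition of $g$ shows that $t\mapsto G^k(t,X(t))$ is a Cauchy sequence in $W^{1,1}(]t_-,t_+[;\mathcal H)$, and it identifies the limit. Thus $G(t,X(t))$ coincides for a.e.\ $t$ with an absolutely continuous function on $[t_-,t_+]$ whose derivative is $(\partial_tG+\widehat V(t)\cdot\partial_xG)(t,X(t))$.

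\textit{Step 3: Comparison.} Let $(X,V)$ and $(Y,W)$ be as in the statement. The set of times at which they agree is closed, so it suffices to show that it is open in the common interval. Let $t_0$ be such a time. We treat $t>t_0$; the other side is symmetric. Put
\[
\delta=|X-Y|,\qquad\bar g=g(t,X)+g(t,Y),\qquad\bar h=h(t,X)+h(t,Y).
\]
Then $\bar g\le\bar g^2\le2\bar h\in L^1$. Since $V(t_0)=W(t_0)$, we have $\delta(t)=o(t-t_0)$. By \eqref{eq:transv} there is an interval $I=[t_0,t_1]$ on which $d(t,X(t))\ge c(t-t_0)$ and $\delta(t)\le d(t,X(t))/6$. From now on, constants may depend on the two curves.

Let $\Delta\colon I\to\mathcal H$ be the absolutely continuous version of $G(t,X(t))-G(t,Y(t))$. By \eqref{eq:lip},
\begin{equation}\label{eq:Delta}
|\Delta|\le C\bar g\delta\quad\text{a.e. on }I.
\end{equation}
In particular $|\Delta(t)|/(t-t_0)$ is integrable, which forces $\Delta(t_0)=0$. Evaluate $\Delta(t)$ at the momentum $V(t)$ and define
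\[
Z(t)=V(t)-W(t)-\Delta(t)(V(t)).
\]
As $\mathcal H\subset C^1(\overline{B_R})$, the function $Z$ is absolutely continuous, and $Z(t_0)=0$. By Step 2,
\[
\dot\Delta(t)(V)=\mathcal TG(t,X,V)-\mathcal TG(t,Y,V)+(\widehat V-\widehat W)\cdot\partial_xG(t,Y,V).
\]
Using \eqref{eq:split} at $(t,X)$ and at $(t,Y)$, we obtain for a.e.\ $t\in I$
\begin{align*}
\dot Z&=\big(F_0(t,X,V)-F_0(t,Y,V)\big)+\big(F(t,Y,V)-F(t,Y,W)\big)\\
&\quad-(\widehat V-\widehat W)\cdot\partial_xG(t,Y,V)-F(t,X,V)\cdot\partial_v\Delta(t)(V).
\end{align*}
The first term is at most $C\bar h\delta/(t-t_0)$ by \eqref{eq:lip}. The next two are at most $C\bar g|V-W|$, and the last is at most $C\bar g|\Delta|$. By \eqref{eq:Delta}, $|V-W|\le|Z|+C\bar g\delta$. Since $\bar g^2\le2\bar h$ and $v\mapsto\vh$ is $1$-Lipschitz, we arrive at
\[
|\dot Z|\le C\bar h\Big(|Z|+\frac\delta{t-t_0}\Big),\qquad|\dot\delta|\le|Z|+C\bar g\delta.
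\]
Let $Z^*(t)=\max_{[t_0,t]}|Z|$. Gronwall's lemma, applied to the second inequality, yields $\delta(t)\le C(t-t_0)Z^*(t)$. The first inequality then gives $Z^*(t)\le C\int_{t_0}^t\bar hZ^*\,dt'$. Hence $Z=0$ on $I$, and in turn $\delta=0$, $\Delta=0$, and $V=W$.
\end{proof}

\subsection{Traces and superposition}\label{sec:super}
Let $D=Q\times B_R$, and let $\omega=\omega^+-\omega^-$ be the flux of $b$ through $\partial D$. This is the finite signed measure given by
\begin{gather*}
dv\,dx\ \text{ on }\{t=T\},\qquad-dv\,dx\ \text{ on }\{t=0\},\\
\vh\cdot n\,dv\,dS_x\,dt\ \text{ on }\{x\in\partial\Omega\},\qquad eE\cdot\frac vR\,dS_v\,dx\,dt\ \text{ on }\{|v|=R\}.
\end{gather*}
Choose $\varrho\in C^1(\R^3)$ with $\Omega=\{\varrho>0\}$ and $\partial_x\varrho\ne0$ on $\partial\Omega$. For small $\iota>0$ define on $\overline D$
\[
\phi_\iota=\min\Big\{1,\frac t\iota,\frac{T-t}\iota\Big\}\min\Big\{1,\frac{\varrho(x)}\iota\Big\}\min\Big\{1,\frac{R-|v|}\iota\Big\},\qquad\omega_\iota=-(b\cdot\nabla\phi_\iota)\,\lambda|_D.
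\]

\begin{lemma}\label{lem:trace}
As $\iota\to0$, $\omega_\iota^\pm\to\omega^\pm$ weakly-* in $C(\overline D)^*$. If $f\in L^\infty(D)$ and $\dv(fb)=0$ in $D$, there is a unique $f_\partial\in L^\infty(|\omega|)$ with
\begin{equation}\label{eq:trace}
\int_Dfb\cdot\nabla\psi\,d\lambda=\int_{\partial D}f_\partial\psi\,d\omega\qquad\text{for all }\psi\in C^1(\R^7).
\end{equation}
The map $f\mapsto f_\partial$ is linear and order preserving, and $1_\partial=1$.
\end{lemma}
\begin{proof}
The product rule splits $\omega_\iota$ into three terms. In each, replacing the two undifferentiated factors by $1$ causes an error $o(1)$ in total variation. For the third term this uses $F\cdot v=eE\cdot v$ and $E\in L^1(Q)$. By the coarea formula, each term converges to the corresponding part of $\omega$, and so does its total variation. Thus $\omega_\iota\to\omega$ weakly-* and $\limsup|\omega_\iota|(D)\le|\omega|(\partial D)$. The minimality of the Jordan decomposition gives the first assertion.

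For the rest we may assume $0\le f\le1$. The function $\phi_\iota\psi$ is Lipschitz and vanishes on $\partial D$. As $fb\in L^1(D)$, it can be used as a test function, so
\[
\int_D\phi_\iota fb\cdot\nabla\psi\,d\lambda=\int f\psi\,d\omega_\iota.
\]
Along a subsequence, $f\omega_\iota^\pm$ converges weakly-* to a measure between $0$ and $\omega^\pm$. This proves \eqref{eq:trace} with $0\le f_\partial\le1$, and with $f_\partial=1$ if $f=1$. Uniqueness and linearity follow from \eqref{eq:trace}.
\end{proof}

The trace $f_\partial$ is only a weak limit, so it is not evident that it commutes with nonlinear functions. To see this we use Smirnov's decomposition \cite[Theorem C]{Smi94}; see also \cite[Theorem 5.1]{PS12}.

\begin{proposition}\label{prop:smirnov}
Let $J\in L^1(\R^7;\R^7)$ be such that $\varpi=-\dv J$ is a finite measure. Assume that $J$ is acyclic, i.e., $\dv(kJ)=0$ with a measurable $0\le k\le1$ implies $kJ=0$. Then there is a finite Borel measure $\eta$ on $C([0,1];\R^7)$, carried by Lipschitz curves $\theta$ of constant speed $\ell(\theta)>0$, such that
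\[
\int J\cdot\Xi\,d\lambda=\int\!\!\int_0^1\Xi(\theta(\tau))\cdot\theta'(\tau)\,d\tau\,d\eta(\theta),\qquad\int|J|\,d\lambda=\int\ell\,d\eta
\]
for all bounded Borel fields $\Xi$. The images of $\eta$ under $\theta\mapsto\theta(1)$ and $\theta\mapsto\theta(0)$ are $\varpi^+$ and $\varpi^-$.
\end{proposition}

\begin{theorem}\label{thm:local}
Let $f\in L^\infty(D)$ satisfy $\dv(fb)=0$ in $D$. Then, for all $\beta\in C(\R)$ and $\psi\in C^1(\R^7)$,
\[
\int_D\beta(f)\,b\cdot\nabla\psi\,d\lambda=\int_{\partial D}\beta(f_\partial)\psi\,d\omega.
\]
\end{theorem}
\begin{proof}
Constants solve the equation, so we may assume that $f$ is Borel and $0\le f\le1$.

\textit{Step 1: Decomposition.} The field $J=1_Dfb$ satisfies $-\dv J=f_\partial\omega$. It is acyclic, because testing $\dv(kJ)=0$ with the function $t$ gives $\int_Dkf\,d\lambda=0$. Let $\eta_1$ be the measure of Proposition \ref{prop:smirnov}. Taking $\Xi=1_Db/|b|$ and comparing the two identities there, we see that $\eta_1$-a.e.\ curve satisfies
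\[
\theta(\tau)\in D\quad\text{and}\quad\theta'(\tau)=\ell(\theta)\frac b{|b|}(\theta(\tau))\qquad\text{for a.e. }\tau.
\]
The time component $\theta_0$ of such a curve has a positive derivative a.e., and hence an absolutely continuous inverse. Parametrized by time, the curve is therefore the graph of a characteristic $(X,V)$ on some interval $[t_-,t_+]$.

Construct $\eta_2$ in the same way from $1-f$. Put $\eta=\eta_1+\eta_2$ and write $\eta_1=k\eta$ with $0\le k\le1$. The choice $\Xi=(\varphi,0,0)$ gives, for Borel functions $\varphi\ge0$,
\begin{equation}\label{eq:occ}
\int_D\varphi\,d\lambda=\int\!\!\int_{t_-}^{t_+}\varphi(t,X,V)\,dt\,d\eta,\qquad\int_D\varphi f\,d\lambda=\int k\int_{t_-}^{t_+}\varphi(t,X,V)\,dt\,d\eta.
\end{equation}
The end points and the starting points have distributions $\omega^+$ and $\omega^-$ under $\eta$, and $f_\partial\omega^+$ and $f_\partial\omega^-$ under $k\eta$. By \eqref{eq:occ}, the function $h$ of Proposition \ref{prop:unique} is integrable along $\eta$-a.e.\ curve, and a.e.\ curve spends zero time in any given $\lambda$-null set. Below, $\iota\to0$ along a fixed sequence.

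\textit{Step 2: Almost every curve lies in $D$ for all $t_-<t<t_+$.} For a.e.\ curve, the times spent in $D$ form an open subset of $]t_-,t_+[$ of full measure. On each component of this set, $\phi_\iota(t,X,V)$ vanishes at both ends and reaches the value $1$ once $\iota$ is small. Hence
\[
\nu(\theta)=\liminf_{\iota\to0}\int_{t_-}^{t_+}|b\cdot\nabla\phi_\iota|(t,X,V)\,dt
\]
is at least twice the number of components, and in particular $\nu\ge2$. On the other hand, Fatou's lemma, \eqref{eq:occ}, and Lemma \ref{lem:trace} give
\[
\int\nu\,d\eta\le\lim_{\iota\to0}|\omega_\iota|(D)=\omega^+(\partial D)+\omega^-(\partial D)=\int2\,d\eta.
\]
So for a.e.\ curve there is only one component, and it equals $]t_-,t_+[$.

\textit{Step 3: Almost every curve is transversal.} The set $\partial\Omega\cup\Sigma$ is covered by finitely many Lipschitz graphs. Write one of them as $\{\zeta=0\}$, where $\zeta(x)=x_3-\varphi(x')$ and $x'=(x_1,x_2)$, and let $L_0$ be the Lipschitz constant of $\zeta$. Let $\mathcal N\subset\R^2\times\R^3$ consist of all $(x',v)$ for which $\varphi$ is not differentiable at $x'$, or $\vh\cdot(-\partial_{x'}\varphi(x'),1)=0$. This is a Lebesgue null set. Let $O\supset\mathcal N$ be open.

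Suppose that a curve meets the graph at a time when $(X',V)\in\mathcal N$. As $|\dot X|\le1$ and $V$ is continuous, for all small $\iota$ it spends at least the time $\iota/L_0$ in
\[
\{(t,x,v)\mid0\le t\le T,\ |\zeta(x)|\le\iota,\ (x',v)\in O\}.
\]
This set has measure $2\iota T|O|$. By \eqref{eq:occ} and Fatou's lemma, such curves have outer $\eta$-measure at most $2L_0T|O|$. Since $|O|$ can be made arbitrarily small, they form a null set.

For every other curve, $t\mapsto\zeta(X(t))$ has a nonzero derivative at each of its zeros, because $X$ is $C^1$. The distance from $x$ to the graph is at least $|\zeta(x)|/L_0$. On $\overline Q$, the function $d$ is at least the minimum of $t$, $T-t$, and the distances to the finitely many graphs. This yields \eqref{eq:transv}.

\textit{Step 4: Conclusion.} Choose a $\sigma$-compact set $\mathcal K$ of full $\eta$-measure whose curves start and end on $\partial D$ and have all the properties established so far. Suppose that two of them share their starting point, their end point, or a point of $D$. They agree on the common time interval by Proposition \ref{prop:unique}, and their time intervals are then equal by Step 2. Therefore the continuous maps
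\[
\theta\mapsto\theta(0),\qquad\theta\mapsto\theta(1),\qquad(\tau,\theta)\mapsto\theta(\tau)
\]
are injective on $\mathcal K$, $\mathcal K$, and $]0,1[\times\mathcal K$, respectively.

Now let $\pi$ be an injective continuous map from a $\sigma$-compact metric space with a finite measure $\mathsf m$ into $\R^7$. If $\pi_\#(k\mathsf m)=\tilde k\,\pi_\#\mathsf m$, then $k=\tilde k\circ\pi$ a.e., as one sees by evaluating both measures on images of compact sets. We apply this to the three maps, with $\mathsf m=\eta$ for the first two and $d\mathsf m=\theta_0'(\tau)\,d\tau\,d\eta$ for the third. By Step 1, a.e.\ curve satisfies
\[
f_\partial(\theta(0))=f_\partial(\theta(1))=k(\theta)=f(t,X(t),V(t))\qquad\text{for a.e. }t.
\]
Using \eqref{eq:occ} once more,
\[
\int_D\beta(f)\,b\cdot\nabla\psi\,d\lambda=\int\beta(k(\theta))\big(\psi(\theta(1))-\psi(\theta(0))\big)\,d\eta=\int_{\partial D}\beta(f_\partial)\psi\,d\omega.\qedhere
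\]
\end{proof}

\subsection{Consequences for weak solutions}
We return to the coupled system.

\begin{theorem}\label{thm:renorm}
Let $(y,u)\in\mathcal S$. For each species the following holds.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $f\in C([0,T];L^z(\Omega\times\R^3))$ and $f_+\in L^z(\gamma_T^+,d\gamma)$ for $1\le z<\infty$, and
\[
0\le f\le\|\mathring f\|_\infty,\qquad0\le f_+\le\|\mathring f\|_\infty\qquad\text{a.e.}
\]
\item For $\beta\in C(\R)$, $\psi\in C_c^1(\R^7)$, and $0\le t\le T$,
\begin{equation}\label{eq:green}
\begin{aligned}
\int_{]0,t[\times\Omega\times\R^3}\beta(f)\,b\cdot\nabla\psi\,d\lambda&=\int_{\Omega\times\R^3}\big(\beta(f(t))\psi(t)-\beta(\mathring f)\psi(0)\big)\,dv\,dx\\
&\quad+\int_{\gamma_t^+}\beta(f_+)\psi\,d\gamma-\int_{\gamma_t^-}\beta(aKf_+)\psi\,d\gamma.
\end{aligned}
\end{equation}
\item If in addition $\beta(\xi)=O(|\xi|)$ near $0$, then
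\begin{equation}\label{eq:casimir}
\int_{\Omega\times\R^3}\beta(f(t))\,dv\,dx+\int_{\gamma_t^+}\big(\beta(f_+)-\beta(\tilde af_+)\big)\,d\gamma=\int_{\Omega\times\R^3}\beta(\mathring f)\,dv\,dx.
\end{equation}
\item Two elements of $\mathcal S$ with the same fields on $Q$ have the same $f$ and $f_+$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:sources}, Theorem \ref{thm:local} applies for every $R$, and with any $t\in\,]0,T]$ in place of $T$. Compare \eqref{eq:trace} with \eqref{eq:wV}, using test functions supported near a point of $\{0\}\times\Omega\times B_R$, or near a point of $\gamma_t^\pm$ with $|v|<R$ and time in $]0,t[$. This identifies $f_\partial$ on these three sets as $\mathring f$, $f_+$, and $aKf_+$. By \eqref{eq:trace}, the traces on $\{t\}\times\Omega\times B_R$ are consistent for different $R$. Call them $f(t)$, and put $f(0)=\mathring f$. Then $|f(t)|,|f_+|\le\|f\|_\infty$, and \eqref{eq:green} holds.

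Taking $\beta(\xi)=\xi$ and $\psi=\psi(x,v)\in C_c^\infty(\Omega\times\R^3)$ in \eqref{eq:green} shows that $t\mapsto f(t)$ is weakly-* continuous. By \eqref{eq:wV}, the time slices of $f$ satisfy the same identity for a.e.\ $t$. So they coincide with $f(t)$ for a.e.\ $t$, and (ii) is proved.

Next take $\psi=\chi_R(v)$ on $\overline Q\times\R^3$, and let $\beta$ be as in (iii). The left-hand side of \eqref{eq:green} tends to $0$ as $R\to\infty$, by \eqref{eq:cutoff}. Reflecting the integral over $\gamma_t^-$, we obtain \eqref{eq:casimir} with the weight $\chi_R$ in all integrals, up to an error $o(1)$. For $\beta=|\cdot|$ all integrands are nonnegative, and monotone convergence gives
\begin{equation}\label{eq:L1}
\|f(t)\|_{L^1}+\int_{\gamma_t^+}(1-\tilde a)|f_+|\,d\gamma=\|\mathring f\|_{L^1}.
\end{equation}
Thus $f(t)$ and $f_+$ are integrable, and (iii) follows by dominated convergence. Apart from the bound on $\mathcal AU$, we have used only the linear equation \eqref{eq:wV}, and no sign condition. So \eqref{eq:L1} also applies to the difference of two solutions with the same field, which proves (iv).

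The function $\beta(\xi)=\dist(\xi,[0,\|\mathring f\|_\infty])$ satisfies $\beta(\mathring f)=0$ and $\beta(\tilde a\xi)\le\tilde a\beta(\xi)$. Hence \eqref{eq:casimir} forces $\beta(f(t))=0$ and $\beta(f_+)=0$, which are the bounds in (i). Finally, $t\mapsto\|f(t)\|_{L^z}$ is continuous for $z=1,2$ by \eqref{eq:casimir}. Together with weak continuity this gives continuity in $L^2$, then in $L^1$ by Scheff\'e's lemma, and then in every $L^z$, $z<\infty$, by interpolation.
\end{proof}

The argument also covers the whole space, and in particular the weak solutions of the relativistic system constructed in \cite{DL89a,Rei04}.

\begin{corollary}\label{cor:whole}
Consider a distributional solution of \eqref{VM} with $\Omega=\R^3$, $\varepsilon=\mu=1$, and $u=0$, which satisfies $\dv_xE=4\pi\rho^\inte$ and $\dv_xH=0$. Assume $\mathring f^\alpha\in L^1\cap L^\infty$, $\fa\in L^\infty$, $v_\alpha^0\fa\in L^1([0,T]\times\R^6)$, and $U\in L^2([0,T]\times\R^3)$. Then $\beta(\fa)$ solves the Vlasov equation for every $\beta\in C(\R)$. If $\beta(\xi)=O(|\xi|)$ near $0$, then $\int\beta(\fa(t))\,dv\,dx=\int\beta(\mathring f^\alpha)\,dv\,dx$ for all $t$.
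\end{corollary}
\begin{proof}
By \eqref{eq:43}, $\mathcal AU\in L^{4/3}$. Applying Theorem \ref{thm:local} on large balls, with $\Sigma=\emptyset$, we get \eqref{eq:green} without the wall terms. Take $\psi=\chi_R(x)\chi_R(v)$. The term containing $\partial_x\psi$ is $O(1/R)$, and the proof of \eqref{eq:cutoff} handles the term containing $\partial_v\psi$. Now let $R\to\infty$ as above.
\end{proof}

\section{Existence of minimizers}\label{sec:min}
We first take weak limits, as in \cite{DL89a,Web19}, and then improve the convergence by means of \eqref{eq:casimir}. The first step rests on the averaging lemma of DiPerna and Lions \cite{DL89a}, in the relativistic form given in \cite{Rei04}. We write $\mathcal T_\alpha=\partial_t+\vh_\alpha\cdot\partial_x$.

\begin{lemma}\label{lem:avg}
Let $\zeta\in C_c^\infty(B_R)$. If $g,g_0,g_1\in L^2(\R^4\times B_R)$ and $\mathcal T_\alpha g=g_0+\dv_vg_1$, then
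\[
\Big\|\int\zeta g\,dv\Big\|_{H^{1/4}(\R^4)}\le C(R,\zeta)\big(\|g\|_{L^2}+\|g_0\|_{L^2}+\|g_1\|_{L^2}\big).
\]
\end{lemma}

\begin{lemma}\label{lem:weak}
Let $u_k\wto u$ in $L^2$, and let $y_k$ be tuples, not necessarily solutions, that satisfy \eqref{eq:box}. Assume that $\mathcal E(y_k)$ is bounded, that $\fa_{k,+}$ is bounded in $L^q(\gamma_T^+,d\gamma_\alpha)$ for some $1<q<\infty$, and that $\mathcal T_\alpha\fa_k$ is bounded in $L^2(Q;H^{-1}(B_R))$ for every $R$. Then, along a subsequence, $\fa_k\to\fa$ weakly-* in $L^\infty$, $\fa_{k,+}\wto\fa_+$ in $L^q$, and $U_k\wto U$ in $L^2$. The limit satisfies \eqref{eq:box} and $\mathcal E(y)\le\liminf\mathcal E(y_k)$. For fixed test functions, the right-hand sides of \eqref{eq:wV}--\eqref{eq:wH} converge to their values at $(y,u)$.
\end{lemma}
\begin{proof}
The subsequence exists by weak compactness, and \eqref{eq:box} is preserved. The bound on $\mathcal E(y)$ follows by first restricting to $|v|<R$ and then letting $R\to\infty$. Momenta $|v|>R$ contribute $O(1/R)$ to $j_k^\inte$ in $L^1(Q)$, uniformly in $k$. Hence all linear terms converge.

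Let $\zeta\in C_c^\infty(\R^3)$. Lemma \ref{lem:avg}, applied to $\varphi\fa_k$ with $\varphi\in C_c^\infty(Q)$, and Rellich's theorem show that $\int\zeta\fa_k\,dv\to\int\zeta\fa\,dv$ in $L^2_\loc(Q)$. These functions are uniformly bounded, so they converge in $L^2(Q)$. By uniform approximation with sums of products, the same is true for $\zeta\in C_c(\overline Q\times\R^3)$. The nonlinear term in \eqref{eq:wV} pairs such averages with the weakly convergent $U_k$, so it converges too.
\end{proof}

\begin{theorem}\label{thm:compact}
Let $(y_k,u_k)\in\mathcal S$ with $\sup_k\mathcal E(y_k)<\infty$, and let $u_k\wto u$ in $L^2$ with $u$ admissible. Then there is $y$ with $(y,u)\in\mathcal S$ such that, along a subsequence, $y_k\to y$ in the sense of \eqref{eq:conv} and $\mathcal E(y)\le\liminf\mathcal E(y_k)$.
\end{theorem}
\begin{proof}
We omit $\alpha$. By Theorem \ref{thm:renorm}, $y_k$ satisfies \eqref{eq:box}, and
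\begin{equation}\label{eq:Lz}
\|f_k(t)\|_{L^z}^z+\int_{\gamma_t^+}(1-\tilde a^z)f_{k,+}^z\,d\gamma=\|\mathring f\|_{L^z}^z\qquad(1\le z<\infty).
\end{equation}
Also, $\mathcal Tf_k=-\dv_v(F_kf_k)$ is bounded in $L^2(Q;H^{-1}(B_R))$. Lemma \ref{lem:weak} with $q=2$ provides a weak limit $(y,u)\in\mathcal S$ with the stated energy bound. Theorem \ref{thm:renorm} holds for all elements of $\mathcal S$, so the limit satisfies \eqref{eq:Lz} as well.

For $\psi\in C_c^\infty(\Omega\times\R^3)$, the functions $t\mapsto\int f_k(t)\psi\,dv\,dx$ are bounded in $H^1(]0,T[)$ by \eqref{eq:green}. They therefore converge uniformly to $\int f(t)\psi\,dv\,dx$. Consequently, whenever $t_k\to t$,
\[
\big(f_k(t_k),1_{[0,t_k]}f_{k,+}\big)\wto\big(f(t),1_{[0,t]}f_+\big)\quad\text{in }L^2(\Omega\times\R^3)\times L^2(\gamma_T^+,(1-\tilde a^2)\,d\gamma).
\]
By \eqref{eq:Lz}, all these pairs and their limit have the norm $\|\mathring f\|_{L^2}$. So the convergence is strong. Scheff\'e's lemma and \eqref{eq:Lz} with $z=1$ then give convergence in $L^1\times L^1((1-\tilde a)\,d\gamma)$. The weights are bounded away from $0$ and all functions are uniformly bounded, so we have convergence in every $L^z$, $z<\infty$. The choice $t_k=T$ gives the assertion on the traces. Since $t_k\to t$ was arbitrary and $f$ is continuous in time, $f_k(t)\to f(t)$ uniformly in $t$.
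\end{proof}

This leads to the main result on the control problem.

\begin{theorem}\label{thm:min}
Let Condition \ref{cond} hold, and let $\Phi$ and $\mathcal U$ be as in Section \ref{sec:problem}. Then \eqref{Pp} has a minimizer. If $\mathcal U$ is compactly embedded in $L^2$, then \eqref{P} has a minimizer too. In both cases every feasible point satisfies \eqref{eq:box}. If the infimum is finite, every minimizing sequence has a subsequence such that $y_k\to y$ in the sense of \eqref{eq:conv} and $u_k\wto u$ in $\mathcal U$, where $(y,u)$ is a minimizer.
\end{theorem}
\begin{proof}
Feasible points exist by Proposition \ref{prop:ex}, and they satisfy \eqref{eq:box} by Theorem \ref{thm:renorm}. We may assume that the infimum is finite. Along a minimizing sequence $u_k$ is bounded in $\mathcal U$, so a subsequence converges weakly in $\mathcal U$ and in $L^2$ to some $u\in\mathcal U$. The energies $\mathcal E(y_k)$ are bounded, by the objective function in \eqref{Pp} and by the constraint in \eqref{P}. Theorem \ref{thm:compact} yields a limit $(y,u)\in\mathcal S$. In the case of \eqref{P}, the compact embedding gives $\mathcal I(u_k)\to\mathcal I(u)$, so the limit is feasible. It is a minimizer because $\Phi$, $\mathcal E$, and $\|\cdot\|_{\mathcal U}$ are lower semicontinuous along the subsequence.
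\end{proof}

\section{First order optimality conditions}\label{sec:oc}
In this section $\mathcal J$ is the function \eqref{eq:Jq}. As in \cite{Web19}, $\mathcal U=W^{1,r}$ carries a uniformly convex norm and is assumed to embed compactly in $L^2$.

\subsection{A modified approximate problem}
We recall the setting of \cite[Section 5]{Web19}. Define $1<p<2<p'<\infty$ by $\frac1p+\frac1q=1$ and $\frac1{p'}+\frac1q=\frac12$. Let $\overline{\Psi_T}$ be the closure of $\Psi_T$ in the norm
\[
\|\psi\|_{W^{1,p,p'}}=\Big(\int_{\R^3}\Big(\int_Q\big(|\psi|^{p'}+|\partial_t\psi|^{p'}+|\partial_x\psi|^{p'}+|\partial_v\psi|^{p'}\big)\,dx\,dt\Big)^{p/p'}dv\Big)^{1/p},
\]
and let $\overline{\Theta_T}$ be the closure of $\Theta_T$ in $H^1$. It is shown there that $\Lambda=\overline{\Psi_T}^N\times\overline{\Theta_T}^2$, with the $\ell^2$-sum of the norms, is uniformly convex. Moreover, if $\fa\in L^\infty$, $\fa_+\in L^q$, $\mathcal E(y)<\infty$, and $u\in L^2$, then the sum of the right-hand sides of \eqref{eq:wV}--\eqref{eq:wH} defines an element $\mathcal G(y,u)\in\Lambda^*$, which is affine and continuous in $\fa_+\in L^q$.

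Let $\mathcal B$ be the set of all $(y,u)$ with $u\in\mathcal U$ and $\fa_+\in L^q(\gamma_T^+,d\gamma_\alpha)$ that satisfy \eqref{eq:box}, \eqref{eq:energy}, and
\begin{equation}\label{eq:N}
\|\mathcal T_\alpha\fa\|^2_{L^2(Q;H^{-1}(B_R))}\le\frac{16\pi}\sigma e_\alpha^2|B_R|\,\|\mathring f^\alpha\|_\infty^2\,\mathcal I(u)\qquad\text{for all }\alpha\text{ and }R>0.
\end{equation}
Here \eqref{eq:box} is imposed because elements of $\mathcal B$ need not solve \eqref{VM}. In \cite{Web19} the analogue of \eqref{eq:N} is stated with $H^{-1}(\R^3)$. We localize it since $F^\alpha\fa$ is known to be square integrable only for bounded $v$. By Theorem \ref{thm:renorm} and $|F^\alpha|^2\le2e_\alpha^2|U|^2$, the feasible set of \eqref{P} is exactly $\{(y,u)\in\mathcal B\mid\mathcal G(y,u)=0\}$.

The new ingredient is the convex, differentiable functional
\[
\mathcal C(y)=\suma\Big(\|\fa\|^q_{L^q(Q\times\R^3)}+\int_{\gamma_T^+}(T-t)\big(1-(\tilde a^\alpha)^q\big)|\fa_+|^q\,d\gamma_\alpha-T\|\mathring f^\alpha\|_{L^q}^q\Big).
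\]
Integrating \eqref{eq:casimir} in time with $\beta=|\cdot|^q$, we see that $\mathcal C=0$ on $\mathcal S$. So adding a multiple of $\mathcal C$ to $\mathcal J$ does not change \eqref{P}. For $\varkappa\ge0$ and $s>0$ consider
\begin{equation}\tag{P$_s$}\label{Ps}
\min_{(y,u)\in\mathcal B}\ \mathcal J_s(y,u)=\mathcal J(y,u)+\varkappa\,\mathcal C(y)+\frac s2\|\mathcal G(y,u)\|^2_{\Lambda^*}.
\end{equation}
For $\varkappa=0$ this is Weber's penalization, which follows Lions \cite{Lio85}. In that case the next theorem corresponds to \cite[Theorems 6.3, 6.13]{Web19}. Its last assertion is new.

\begin{theorem}\label{thm:limit}
Problem \eqref{Ps} has a minimizer. Let $s_k\to\infty$, and let $(y_k,u_k)$ be corresponding minimizers. Then there is a minimizer $(y,u)$ of \eqref{P} such that, along a subsequence, the weak convergences of Lemma \ref{lem:weak} hold and
\[
\fa_{k,+}\to\fa_+\ \text{in }L^q(\gamma_T^+,d\gamma_\alpha),\qquad u_k\to u\ \text{in }\mathcal U,\qquad s_k\|\mathcal G(y_k,u_k)\|^2_{\Lambda^*}\to0.
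\]
If $\varkappa>0$, then also $\fa_k\to\fa$ strongly in $L^z(Q\times\R^3)$ for all $1\le z<\infty$.
\end{theorem}
\begin{proof}
Consider any sequence in $\mathcal B$ on which $\mathcal J$ is bounded. Along a subsequence, $u_k\wto u$ in $\mathcal U$, $\mathcal I(u_k)\to\mathcal I(u)$, and Lemma \ref{lem:weak} applies. The limit lies in $\mathcal B$. Also $\fa_k\wto\fa$ in $L^q$, since $\fa_k$ is bounded in $L^1\cap L^\infty$. As $\mathcal G(y_k,u_k)$ converges to $\mathcal G(y,u)$ on a dense subset of $\Lambda$, we have $\|\mathcal G(y,u)\|_{\Lambda^*}\le\liminf\|\mathcal G(y_k,u_k)\|_{\Lambda^*}$. Up to a constant, $\mathcal J_s$ is thus a finite sum of nonnegative terms, each lower semicontinuous along such sequences. This proves that minimizers exist.

Let $\mathcal J_*$ be the minimum of \eqref{P}. Comparison with a minimizer of \eqref{P} gives $\mathcal J_{s_k}(y_k,u_k)\le\mathcal J_*$. Since $\mathcal C$ is bounded below, $\mathcal J(y_k,u_k)$ is bounded and $\mathcal G(y_k,u_k)\to0$. So a weak limit $(y,u)$ is feasible for \eqref{P}, and hence $\mathcal C(y)=0$. It follows that
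\[
\mathcal J_*\le\mathcal J(y,u)+\varkappa\,\mathcal C(y)\le\liminf\big(\mathcal J(y_k,u_k)+\varkappa\,\mathcal C(y_k)\big)\le\limsup\mathcal J_{s_k}(y_k,u_k)\le\mathcal J_*.
\]
Therefore $(y,u)$ is a minimizer, the penalty term tends to $0$, and every lower semicontinuous summand of $\mathcal J+\varkappa\,\mathcal C$ converges to its value at $(y,u)$. By uniform convexity, $u_k$ converges strongly in $\mathcal U$ and $\fa_{k,+}$ in $L^q$. If $\varkappa>0$, so does $\fa_k$ in $L^q$. The other exponents follow from \eqref{eq:box} and $\int_{|v|>R}\fa_k\,d\lambda\le C/R$.
\end{proof}

\subsection{The adjoint system in the limit}
Let $\varkappa=0$, and let $(y_s,u_s)$ minimize \eqref{Ps}. The adjoint state of \cite[Theorem 6.11]{Web19} is the derivative $((\psi_s^\alpha)_\alpha,\vartheta_s^e,\vartheta_s^h)\in\Lambda$ of $\frac s2\|\cdot\|_{\Lambda^*}^2$ at $\mathcal G(y_s,u_s)$. It exists because $\Lambda$ is uniformly convex. The variable $\fa_+$ is unconstrained in $\mathcal B$, and varying it shows that the pair $(\fa_{s,+},\psi_s^\alpha)$ satisfies
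\begin{equation}\label{eq:adj}
\tilde a^\alpha K\psi^\alpha-\psi^\alpha=w_\alpha|\fa_+|^{q-2}\fa_+\qquad\text{a.e. on }\gamma_T^+.
\end{equation}
This is the boundary condition in Weber's adjoint system. It contains no multiplier of an inequality constraint. Whether minimizers of \eqref{P} satisfy the same system is left open in \cite[Section 6.2]{Web19}. With adjoint states in $\Lambda$, the answer is negative in general.

\begin{theorem}\label{thm:nomult}
Suppose that, for some $\alpha$, the coefficient $a^\alpha$ is constant and $\mathring f^\alpha$ takes finitely many values and is positive on $\Omega\times B_1$. Then there are no $(y,u)\in\mathcal S$ and $\psi^\alpha\in\overline{\Psi_T}$ satisfying \eqref{eq:adj}. Moreover, $\|\psi_s^\alpha\|_{W^{1,p,p'}}\to\infty$ as $s\to\infty$.
\end{theorem}
\begin{proof}
We omit $\alpha$ and suppose that \eqref{eq:adj} holds for some $(y,u)\in\mathcal S$ and $\psi\in\overline{\Psi_T}$.

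\textit{Step 1: The values of $f_+$.} Let $A$ consist of $0$, the values $\xi$ of $\mathring f$, and all the numbers $a^j\xi$ with $j\ge1$. This set is compact and countable, and $aA\subset A$. The function $\beta=\dist(\cdot,A)$ satisfies $\beta(\xi)\le|\xi|$, $\beta(a\xi)\le a\beta(\xi)$, and $\beta(\mathring f)=0$. By \eqref{eq:casimir}, $f_+\in A$ a.e.

\textit{Step 2: $f_+=0$.} Flatten $\partial\Omega$ locally and apply Morrey's inequality on the two-dimensional rectangles spanned by time and the transversal coordinate. This is possible because $p'>2$. For $\varphi\in\Psi_T$ and each $v$ we get
\[
\int_{\partial\Omega}\max_{0\le t\le T}|\varphi(t,x,v)|^{p'}\,dS_x\le C\|\varphi(\cdot,\cdot,v)\|^{p'}_{W^{1,p'}(Q)}.
\]
As $p<p'$, the trace extends to a bounded linear map from $\overline{\Psi_T}$ to $L^p(\partial\Omega\times\R^3;C_0)$, where $C_0=\{g\in C([0,T])\mid g(T)=0\}$. The operator $K$ is an isometry of the latter space. Hence, by \eqref{eq:adj}, for a.e.\ $(x,v)$ with $v\cdot n>0$ the function $f_+(\cdot,x,v)$ has a representative in $C_0$. Its range is connected, contains $0$, and lies in $A$. So $f_+=0$.

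\textit{Step 3: Some particles must reach the wall.} Fix $x_0\in\partial\Omega$. Choose $c_0>0$ and $0\le\zeta\in C_c^\infty(\R^3\times B_1)$ such that $\zeta(x_0,n(x_0)/2)>0$ and $\vh\cdot\partial_x\varrho\le-c_0$ on the support of $\zeta$. For small $\iota<c_0T$ put
\[
\varphi_\iota=\max\Big\{0,1-\frac{\varrho(x)+c_0t}\iota\Big\}^2\zeta(x,v),\qquad Q_\iota=\{(t,x)\in Q\mid\varrho(x)+c_0t<\iota\}.
\]
Then $|Q_\iota|\le C\iota^2$, and $\varphi_\iota(T)=0$ on $\Omega\times\R^3$. Applying $\mathcal T$ to the first factor of $\varphi_\iota$ gives a function that is nonnegative on the support of $\zeta$. Therefore $b\cdot\nabla\varphi_\iota\ge-C(1+|U|)1_{Q_\iota\times B_1}$ on $Q\times\R^3$. Since $f_+=0$, $0\le f\le\|\mathring f\|_\infty$, and $\mathring f$ is bounded away from $0$ on $\Omega\times B_1$, formula \eqref{eq:green} yields
\[
c\iota\le\int_{\Omega\times\R^3}\mathring f\varphi_\iota(0)\,dv\,dx=-\int_{Q\times\R^3}fb\cdot\nabla\varphi_\iota\,d\lambda\le C\int_{Q_\iota}(1+|U|)\,dx\,dt\le C\iota\,\big\|1+|U|\big\|_{L^2(Q_\iota)}
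\]
with $c>0$. The last norm tends to $0$ with $\iota$. This contradiction proves the first assertion.

\textit{Step 4: Blow-up.} Suppose that $\psi_{s_k}$ is bounded for some $s_k\to\infty$. Along a subsequence it converges weakly in $\overline{\Psi_T}$, and its traces converge weakly in $L^p(d\gamma)$. By Theorem \ref{thm:limit} we may also assume that $f_{s_k,+}\to f_+$ in $L^q$ for some $(y,u)\in\mathcal S$. Then the right-hand side of \eqref{eq:adj} converges in $L^p$. So \eqref{eq:adj} holds in the limit, which has just been excluded.
\end{proof}

\section{Concluding remarks}\label{sec:final}
Of the two inequality constraints in \cite{Web19}, only the pointwise one has been shown to be redundant. The constants in Lemma \ref{lem:split} deteriorate as $R\to\infty$. This does not affect \eqref{eq:casimir}, thanks to \eqref{eq:cutoff}, but an energy balance requires control of $E\cdot j^\inte$ at large momenta. We do not obtain such control, and we do not prove uniqueness for the coupled system.

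Theorem \ref{thm:nomult} applies, for instance, to $\mathring f^\alpha=1_{\Omega\times B_1}$ with a perfectly absorbing wall. It shows that no general estimate can bound the adjoint states in $\Lambda$. It does not rule out optimality conditions for smooth data, or conditions whose adjoint states are allowed to jump. Both questions remain open here.

\end{document}
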